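# Non-Abelian Zeta Functions For Curves Via Mean Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Weng's theorem on non-abelian zeta functions of curves. Over a finite field, the rank $r$ zeta function is rational and satisfies a functional equation. Over a number field, the resulting Euler product converges for $\mathrm{Re}(s)\geq 1+g+(r^2-r)(g-1)$. The proof rests on one duality identity and one count of extensions. It also shows that, apart from finitely many factors, the product converges for $\mathrm{Re}(s)>2$, whatever the rank and the genus.

In [We1], Weng attaches zeta functions to a curve over a finite field by counting sections of semi-stable bundles. He proves their rationality and functional equation, and then the convergence of their Euler product for a curve over a number field. We reprove these results in two chapters.

In Chapter I, we treat the local functions. Riemann-Roch and Serre duality give an identity of two-sided formal series. Multiplying it by the expected denominator yields rationality and the functional equation together. The earlier proofs, in [We1] and, for the later "pure" zeta functions, in [We2], split the range of degrees and sum the pieces explicitly.

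In Chapter II, we treat the Euler product. The only earlier convergence proof known to us is Weng's. It uses Siegel's mass formula, a theorem of Desale-Ramanan, the Clifford Lemma for bundles, Weil's Riemann Hypothesis, and a six-case formula for the local numerators. We assume none of these, nor the wall-crossing formulas of Mozgovoy-Reineke [MR]. Instead, we count sections of *all* bundles, which can be done exactly, and deduce from the same count that a fixed proportion of bundles is semi-stable. Convergence then follows by comparison with a geometric series. We know of no earlier statement of the half-plane $\mathrm{Re}(s)>2$.

The $L$-functions in the second chapter of [We1], whose properties are inherited from Eisenstein series, are not considered here.

## Chapter I. Local Non-Abelian Zeta Functions

We first record a duality identity for arbitrary families of bundles. It is applied here to semi-stable bundles, and in Chapter II to all bundles.

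### I.1. Weighted Counts of Bundles

**1.1. Conventions.** Curves are smooth, projective and geometrically irreducible. As in [We1], the genus $g$ is at least $2$. Let $C$ be a curve over $\mathbb F_q$ with canonical bundle $K$. Bundles, divisors and morphisms are defined over $\mathbb F_q$, and sums over bundles run over isomorphism classes.

A bundle is *semi-stable* if no non-zero subbundle has larger slope. This property is unaffected by extending the ground field. It is preserved by duals, by twists by line bundles, and by extensions of bundles of equal slope. Besides Riemann-Roch and Serre duality, we use two classical facts:

(1) $C$ carries a line bundle of degree one (F. K. Schmidt);

(2) there are only finitely many semi-stable bundles of given rank and degree on $C$ (see e.g. [HN]).

A non-zero section of $V$ with divisor of zeros $D\geq0$ generates a subbundle $\mathcal O(D)\subset V$. Hence a semi-stable bundle of negative degree has no non-zero section.

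**1.2. Duality.** For a set $\mathcal S$ of isomorphism classes of rank $n$ bundles, define, with values in $[0,\infty]$,
$$\beta_{\mathcal S}(d):=\sum_{V\in\mathcal S,\ \deg V=d}\frac1{\#\mathrm{Aut}\,V},\qquad \gamma_{\mathcal S}(d):=\sum_{V\in\mathcal S,\ \deg V=d}\frac{q^{h^0(V)}-1}{\#\mathrm{Aut}\,V}.$$
Write $\chi:=d-n(g-1)$ and $d^*:=n(2g-2)-d$. Replacing $d$ by $d^*$ changes the sign of $\chi$.

**Lemma.** *If $\mathcal S$ is closed under $V\mapsto K\otimes V^\vee$, then for all $d\in\mathbb Z$ we have $\beta_{\mathcal S}(d^*)=\beta_{\mathcal S}(d)$ and*
$$\gamma_{\mathcal S}(d)+\beta_{\mathcal S}(d)=q^{\chi}\big(\gamma_{\mathcal S}(d^*)+\beta_{\mathcal S}(d)\big).\tag{1}$$

*Proof.* The involution exchanges the degrees $d$ and $d^*$ and preserves $\#\mathrm{Aut}$. Moreover $h^0(V)=\chi+h^0(K\otimes V^\vee)$. $\square$

### I.2. Rationality and Functional Equation

**2.1. Definition.** When $\mathcal S$ consists of all semi-stable bundles of rank $r$, write $\beta_r,\gamma_r$ for $\beta_{\mathcal S},\gamma_{\mathcal S}$. Weng's rank $r$ zeta function of $C$ is $Z_r(q^{-s})$, where
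$$Z_r(t):=\sum_{d\geq0}\gamma_r(d)\,t^d.$$
Its completion is $\xi_r(s):=q^{r(g-1)s}Z_r(q^{-s})$.

The linear system of a line bundle $L$ has $(q^{h^0(L)}-1)/(q-1)$ members. So $Z_1(t)=\sum_{D\geq0}t^{\deg D}$, and $\zeta_C(s):=Z_1(q^{-s})$ is the Artin zeta function.

**Theorem.** *There is a polynomial $P_r\in\mathbb Q[t]$ of degree $2rg$ such that*
$$Z_r(t)=\frac{P_r(t)}{(1-t^r)(1-q^rt^r)},\qquad P_r(t)=(qt^2)^{rg}P_r\Big(\frac1{qt}\Big).$$
*In particular, $Z_r(q^{-s})$ converges for $\mathrm{Re}(s)>1$ and continues meromorphically to $\mathbb C$, and $\xi_r(s)=\xi_r(1-s)$.*

**2.2. Proof of the Theorem.** We allow more general families, so as to cover fixed determinants as well. Let $\mathcal S$ be any set of semi-stable rank $r$ bundles closed under $V\mapsto K\otimes V^\vee$ and $V\mapsto V\otimes A^{\pm1}$, where $A$ is a line bundle of positive degree. Put $m:=r(g-1)$ and $N:=r\deg A$. In the $\mathbb Q[t,t^{-1}]$-module of two-sided formal series, set
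$$Z(t):=\sum_{d\in\mathbb Z}\gamma_{\mathcal S}(d)t^d,\qquad B(t):=\sum_{d\in\mathbb Z}\beta_{\mathcal S}(d)t^d.$$
Then (1) says that
$$Z(t)-(qt^2)^mZ\Big(\frac1{qt}\Big)=q^{-m}B(qt)-B(t).$$
Twisting by $A$ shows that $\beta_{\mathcal S}$ has period $N$. Thus $\Delta(t):=(1-t^N)(1-q^Nt^N)$ annihilates the right side. Since $\Delta(t)=(qt^2)^N\Delta(1/(qt))$, the series $P:=\Delta Z$ satisfies
$$P(t)=(qt^2)^{m+N}P\Big(\frac1{qt}\Big).\tag{2}$$
By semi-stability, $P$ contains no negative power of $t$. So the right side of (2) contains no power above $t^{2(m+N)}$, and $P$ is a polynomial. Dividing (2) by $\Delta$ gives $Z(t)=(qt^2)^mZ(1/(qt))$ as rational functions. That is, $\xi_{\mathcal S}(s):=q^{ms}Z(q^{-s})$ is invariant under $s\mapsto1-s$.

For the Theorem, take all semi-stable bundles and $\deg A=1$, so that $m+N=rg$. The bundle $\mathcal O^{\oplus r}$ shows that $P(0)=\gamma_r(0)>0$. By (2), the degree of $P$ is then exactly $2rg$. $\square$

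**2.3. Fixed Determinants.** This subsection is not needed for Chapter II. For a line bundle $L$ with $0\leq\deg L\leq m$, let $\mathcal S$ consist of the semi-stable rank $r$ bundles with determinant $L^{\pm1}\otimes K^{rj}$ for some $j\in\mathbb Z$. Then $\xi_{\mathcal S}$ is the partial zeta function of [We1, I.1.2.4], and its functional equation is the case $A=K$ of 2.2.

Its explicit form also follows from (1). Put $\alpha:=\beta_{\mathcal S}+\gamma_{\mathcal S}$. Then $\alpha(d)=q^\chi\alpha(d^*)$ for all $d$, and $\alpha(d)=q^\chi\beta_{\mathcal S}(d)$ for $d>2m$. So, with $t=q^{-s}$ and $\mathrm{Re}(s)>1$,
$$\xi_{\mathcal S}(s)=\frac12\sum_{d=0}^{2m}\alpha(d)\big(t^\chi+(qt)^{-\chi}\big)+\sum_{d>2m}\beta_{\mathcal S}(d)(qt)^\chi-\sum_{d\geq0}\beta_{\mathcal S}(d)t^\chi.\tag{3}$$
By twisting and duality, each determinant occurring in $\mathcal S$ carries the same mass $\beta(L):=\sum_{V\in\mathcal S,\,\det V\simeq L}1/\#\mathrm{Aut}\,V$.

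Suppose that $\deg L>0$ and $L^2\not\simeq K^r$, and put $e:=\deg L-m$. The determinants are then distinct, with $\chi=\pm e+2mj$ and $|e|<m$. The last two terms of (3) therefore add up to
$$\beta(L)\left[\frac{(qt)^e+(qt)^{-e}}{(qt)^{-2m}-1}+\frac{t^e+t^{-e}}{t^{2m}-1}\right].$$
This is formula $(*)$ of [We1, I.1.2.4]. For the excluded $L$, the geometric series start at other indices or the two families of determinants coincide, and $(*)$ should be replaced by (3).

In every case, (3) shows that the residues at $s=1$ and $s=0$ are $\pm\varepsilon\beta(L)/(2m\log q)$. Here $\varepsilon=1$ if the two families coincide, and $\varepsilon=2$ otherwise.

## Chapter II. Global Non-Abelian Zeta Functions

Convergence of the Euler product is a question about the ratios $\gamma_r(d)/\gamma_r(0)$. We show that they are $O(q^d)$, with an explicit constant depending only on $r$ and $g$. Throughout,
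$$\sigma_0:=1+g+(r^2-r)(g-1)=2+(r^2-r+1)(g-1).$$

### II.1. Preparations

We keep the curve $C$ over $\mathbb F_q$. Fix linearly independent $\omega_1,\omega_2\in H^0(K)$. The non-constant function $f:=\omega_2/\omega_1$ defines a map $C\to\mathbb P^1$ of degree at most $2g-2$. Over a closed point $y\in\mathbb P^1$ lie at most $2g-2$ closed points, each of degree at least $\deg y$. Comparing Euler products gives
$$Z_1(u)\leq\big((1-u)(1-qu)\big)^{-(2g-2)},\qquad 0\leq u<1/q.\tag{4}$$
In particular, $\zeta_C(n)\leq(8/3)^{2g-2}<2^{3(g-1)}$ for $n\geq2$.

**1.1. Counting Sections.** The following count is a case of Riedtmann's formula [R], familiar from Hall algebras.

**Lemma.** *Let $n\geq2$, let $D$ be an effective divisor, and let $Q$ be a bundle of rank $n-1$. For $V$ of rank $n$, let $\nu(V)$ be the number of non-zero sections of $V$ with divisor of zeros $D$ and with $V/\mathcal O(D)\simeq Q$. Then, with $d:=\deg D+\deg Q$,*
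$$\sum_V\frac{\nu(V)}{\#\mathrm{Aut}\,V}=\frac{q^{(n-1)(g-1)+d-n\deg D}}{\#\mathrm{Aut}\,Q}.\tag{5}$$

*Proof.* For fixed $V$, there are $\nu(V)\cdot\#\mathrm{Aut}\,Q$ exact sequences $0\to\mathcal O(D)\to V\to Q\to0$. The group $\mathrm{Aut}\,V$ acts on them, with stabilizers isomorphic to $\mathrm{Hom}(Q,\mathcal O(D))$. The orbits are the extension classes with middle term $V$. Hence
$$\frac{\nu(V)}{\#\mathrm{Aut}\,V}=\frac{\#\{\text{classes in }\mathrm{Ext}^1(Q,\mathcal O(D))\text{ with middle term }V\}}{\#\mathrm{Hom}(Q,\mathcal O(D))\cdot\#\mathrm{Aut}\,Q}.\tag{6}$$
Now sum over $V$. By Riemann-Roch for $Q^\vee(D)$,
$$\dim\mathrm{Ext}^1(Q,\mathcal O(D))-\dim\mathrm{Hom}(Q,\mathcal O(D))=(n-1)(g-1)+\deg Q-(n-1)\deg D,$$
which is the exponent in (5). $\square$

**1.2. Mean Values.** When $\mathcal S$ consists of *all* bundles of rank $n$, write $M_n(d),G_n(d)$ for $\beta_{\mathcal S}(d),\gamma_{\mathcal S}(d)$. The next statement is the bundle version of Siegel's mean value theorem [Si]. Its proof is Weil's induction [W, Ch. III], with (1) playing the part of Poisson summation.

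**Proposition.** *For $n\geq1$, the mass $M_n:=M_n(d)$ is finite and independent of $d$. For $n\geq2$,*
$$G_n(d)=q^{(n-1)(g-1)+d}\,\zeta_C(n)\,M_{n-1}=q^{\chi}M_n.\tag{7}$$

*Proof.* By the two facts in I.1.1, $M_1(d)=\#\mathrm{Pic}^0(C)/(q-1)$ is finite and independent of $d$. Let $n\geq2$, and assume the first assertion for $n-1$. Summing (5) over all $D\geq0$ and all $Q$ of degree $d-\deg D$ gives the first equality of (7). Thus $G_n(d)=cq^\chi$, with $c$ finite and independent of $d$.

If $\chi>0$, every bundle of rank $n$ and degree $d$ has a non-zero section, so $M_n(d)\leq G_n(d)<\infty$. Then (1) reads
$$cq^\chi+M_n(d)=c+q^\chi M_n(d),$$
whence $M_n(d)=c$. Twisting by line bundles extends this to all $d$. $\square$

**1.3. Proportion of Semi-Stable Bundles.** Put $p_n:=\beta_n(0)/M_n$, so that $p_1=1$. We bound $p_n$ by the averaging argument with which Siegel [Si] derives the Minkowski-Hlawka theorem. For Arakelov bundles without sections, compare Hoffmann [Ho].

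**Lemma.** *For $n\geq2$ and every $q$, we have $p_n\geq2^{-2n(g-1)}$.*

*Proof.* Give each bundle $V$ of rank $n$ and degree $n(g-1)$ the probability $1/(M_n\cdot\#\mathrm{Aut}\,V)$. Twisting by a line bundle of degree $g-1$ shows that $V$ is semi-stable with probability $p_n$. By (7) with $\chi=0$ and with $\chi=-2n(g-1)$, the mean of
$$X(V):=q^{h^0(V)}-q^{h^0(V\otimes K^{-1})}$$
is $1-q^{-2n(g-1)}$. Also $X\geq0$, since $\omega_1$ embeds $H^0(V\otimes K^{-1})$ in $H^0(V)$.

Suppose that $V$ is not semi-stable. It has a subbundle of slope greater than $g-1$, and hence, by Riemann-Roch, a section $w\neq0$. If the embedding by $\omega_1$ were onto, multiplication by $f=\omega_2/\omega_1$ would preserve the finite set $H^0(V)$. This is impossible, because $w,fw,f^2w,\dots$ are distinct. So $X(V)\geq q-1$.

Taking means, we obtain
$$(q-1)(1-p_n)\leq1-q^{-2n(g-1)}.$$
For $q=2$ this is the assertion. For $q\geq3$ it gives the stronger bound $p_n\geq1/2$. $\square$

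**1.4. Growth of Coefficients.**

**Proposition.** *For $r\geq2$ and all $d$,*
$$\gamma_r(d)\leq2^{\sigma_0-2}\,q^d\,\gamma_r(0).\tag{8}$$

*Proof.* An extension of a semi-stable bundle $Q$ of degree zero by $\mathcal O$ is semi-stable. Summing (5) over such $Q$ of rank $r-1$, with $D=0$, gives
$$\gamma_r(0)\geq q^{(r-1)(g-1)}\beta_{r-1}(0).\tag{9}$$
On the other hand, $\gamma_r(d)\leq G_r(d)$. So (7) and (9) yield
$$\frac{\gamma_r(d)}{\gamma_r(0)}\leq\frac{\zeta_C(r)}{p_{r-1}}\,q^d.$$
For $r=2$, the constant is less than $2^{3(g-1)}=2^{\sigma_0-2}$. For $r\geq3$, it is less than $2^{(2r+1)(g-1)}$ by 1.3, and $2r+1\leq r^2-r+1$. $\square$

*Remark.* In fact (9) is an equality. This is Weng's "counting miracle", proved by Weng-Zagier for elliptic curves, and by Mozgovoy-Reineke [MR] and Sugahara in general. (See [We3] for the history.)

### II.2. Euler Products

**2.1. Definition.** Let $\mathcal C$ be a curve of genus $g$ over a number field $F$. Let $v$ run over the finite places of good reduction, and let $q_v$ be the order of the residue field. Denote by $\tilde P_v(t)$ the polynomial $P_r(t)/P_r(0)$ of the reduction of $\mathcal C$ at $v$. Weng's global zeta function of rank $r\geq1$ is
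$$\zeta_{\mathcal C,r,F}(s):=\prod_v\tilde P_v(q_v^{-s})^{-1}.$$

**2.2. Convergence.** Part (a) below is the Theorem of [We1, I.2.2.2].

**Theorem.** (a) *On $\mathrm{Re}(s)\geq1+g+(r^2-r)(g-1)$, no $\tilde P_v(q_v^{-s})$ vanishes, and the Euler product converges absolutely and uniformly.*

(b) *After omitting the finitely many places with $q_v<2^{\sigma_0-1}$, the product converges absolutely and locally uniformly on $\mathrm{Re}(s)>2$. Hence $\zeta_{\mathcal C,r,F}$ is meromorphic and without zeros on this half-plane.*

*Proof.* Let $\sigma:=\mathrm{Re}(s)>2$. For a place $v$, put $q:=q_v$, $t:=q^{-s}$ and $x:=q^{1-\sigma}<1/2$. Then
$$\tilde P_v(t)=(1-t^r)(1-q^rt^r)\,\frac{Z_r(t)}{Z_r(0)}.$$
The first two factors are non-zero and of the form $1+O(x)$. If $r\geq2$, then (8) gives
$$\left|\frac{Z_r(t)}{Z_r(0)}-1\right|\leq2^{\sigma_0-2}\,\frac{x}{1-x}<2^{\sigma_0-1}q^{1-\sigma}.$$
The right side is at most $1$ if $\sigma\geq\sigma_0$, and also if $q\geq2^{\sigma_0-1}$. In both cases $\tilde P_v(t)\neq0$. If $r=1$, then $Z_1(t)$ is an absolutely convergent Euler product, hence non-zero, and $|Z_1(t)-1|\leq Z_1(|t|)-1=O(x)$ by (4).

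So in every rank the factors in (a) and (b) are non-zero, and
$$\tilde P_v(q_v^{-s})=1+O(q_v^{1-\sigma}),$$
with a constant depending only on $r$ and $g$. Finally,
$$\sum_vq_v^{1-\sigma}\leq[F:\mathbb Q]\sum_{p\ \mathrm{prime}}p^{1-\sigma},$$
and this converges uniformly on each half-plane $\sigma\geq2+\delta$ with $\delta>0$. Since $\sigma_0\geq3$, both assertions follow. $\square$

**2.3. Rank Two.** We close by showing that, for $r=2$, the abscissa $2$ cannot be lowered for any curve.

A non-zero section of a semi-stable rank two bundle of degree $d\in\{0,1\}$ has no zeros. So it presents the bundle as an extension of a line bundle $Q$ of degree $d$ by $\mathcal O$. For $d=0$, all such extensions are semi-stable. For $d=1$, exactly the non-split ones are, since a line subbundle of positive degree must map isomorphically onto $Q$. In this case $\mathrm{Hom}(Q,\mathcal O)=0$ and $\#\mathrm{Ext}^1(Q,\mathcal O)=q^g$. Thus (5) and (6) give
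$$\gamma_2(0)=q^{g-1}M_1,\qquad\gamma_2(1)=(q^g-1)M_1.$$
For $g=2$, these are the values obtained from Brill-Noether loci in [We1, I.3.2].

Bounding the terms with $d\geq2$ by (8), we find
$$\tilde P_v(q_v^{-2})=1+q_v^{-1}+O(q_v^{-2}).$$
As $\sum_vq_v^{-1}=\infty$, the Euler product diverges at $s=2$.
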